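\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\hip}{\mathbb{H}}
\newcommand{\nul}{\mathcal{N}}
\newcommand{\hor}{\mathcal{H}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Curves perpendicular to the nullity]{Curves perpendicular to the nullity of a complete submanifold of a space form}
\author{Claude}
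\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Vittone, curves perpendicular to the nullity connect any two points of a complete irreducible submanifold of the Euclidean space or the sphere, provided that the index of nullity is constant. We remove this hypothesis for real analytic submanifolds, and for all those whose Gauss map degenerates only to finite order. We also classify the complete submanifolds of the hyperbolic space with constant index for which the conclusion fails. For smooth submanifolds we show that such curves can cross the set where the index jumps as soon as it has measure zero, and that this condition is sharp. The results hold also for the nullity of the curvature tensor of a complete Riemannian manifold.
\end{abstract}

\maketitle

\section{Introduction}
Let $M^n$ be a connected immersed submanifold of the simply connected space form of curvature $c\in\{0,1,-1\}$. The nullity $\nul_p$ is the kernel of the second fundamental form at $p$, and its dimension is the index of nullity. Let $l$ be the least value of the index, $U$ the open set where it is attained, and $Z=M\setminus U$. If $M$ is complete, then $U$ is foliated by complete totally geodesic leaves tangent to $\nul$ \cite{ferus}. This foliation need not extend to $Z$.

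Our subject is the conullity $\hor=\nul^\bot$. A $C^1$ curve $\gamma$ is \emph{horizontal} if $\gamma'(t)\perp\nul_{\gamma(t)}$ for every $t$. The velocity is allowed to vanish, as it must at a totally geodesic point. Vittone \cite{vit} proved that horizontal curves join any two points of a complete irreducible submanifold of the Euclidean space or the sphere with constant index of nullity, and he gave a counterexample in the hyperbolic space. Two questions remain: whether horizontal curves can cross $Z$, and which submanifolds of the hyperbolic space are counterexamples.

Set $m=n-l$ and $B=\sum_i A_{\xi_i}^2$, where the $A_{\xi_i}$ are the shape operators of an orthonormal normal frame. Let $j$ be the $m$-th elementary symmetric function of the eigenvalues of $B$. It is smooth and its zero set is $Z$. In the Euclidean space it is the square of the $m$-dimensional Jacobian of the Gauss map. We say that $M$ is \emph{of finite type} if $j$ has no zero of infinite order. Real analytic submanifolds are of finite type, and so are those with constant index of nullity. Our first result is the following.

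\begin{theor}\label{global}
Let $M$ be a complete submanifold of finite type of a space form. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] Any two points of $M$ can be joined by a $C^\infty$ horizontal curve.
\item[(b)] The universal cover of $M$ carries a non-constant locally Lipschitz function whose gradient lies in $\nul$ almost everywhere.
\end{enumerate}
In the sphere, {\rm (b)} holds if and only if $M$ is totally geodesic. In the Euclidean space it holds if and only if $M$ is a cylinder $M_0\times\rr^d$, $d\geq1$.
\end{theor}

In the hyperbolic space there are many exceptions. For constant index we can list them all.

\begin{theor}\label{hyp}
Let $S$ be a complete connected submanifold of $\hip^N$, and let $\vv\neq0$ be a parallel sub-bundle of its normal bundle such that $\|A_\xi\|\leq|\xi|$ for all $\xi\in\vv$. Then $\exp:\vv\to\hip^N$ is a complete submanifold for which {\rm (a)} fails. Conversely, if $M\subset\hip^N$ is complete, has constant index of nullity and does not satisfy {\rm (a)}, then its universal cover is of this form.
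\end{theor}

A covering $W$ of a component of $U$ will be called a \emph{normal cylinder} over $S$ if $S\subset W$ is a closed submanifold of positive codimension, its normal spaces in $W$ lie in $\nul$, and its normal exponential map is a diffeomorphism onto $W$. Our third result assumes nothing about the way in which $j$ vanishes.

\begin{theor}\label{ae}
Let $M$ be a complete submanifold of a space form, not totally geodesic, whose index of nullity is constant almost everywhere.
\begin{enumerate}
\item[(i)] Assume that no component of $U$ has a normal cylinder as its universal cover. (This always holds in the sphere. In the Euclidean space it means that no component is a cylinder.) Then any two points at which $j$ does not vanish to infinite order, in particular any two points of $U$, can be joined by a horizontal curve.
\item[(ii)] If $c=0$ and at least one component of $U$ is not a cylinder, then $M$ has a subset of full measure any two of whose points can be joined by a horizontal curve.
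\end{enumerate}
\end{theor}

The theorem is false if $Z$ is only assumed to be nowhere dense, and the curves cannot in general be taken of class $C^2$ (Remark \ref{sharp}). We do not know whether the zeros of infinite order can always be reached in (i). Nor do we know whether (ii) holds when every component of $U$ is a cylinder but $M$ is not.

The proofs are intrinsic. For a Riemannian manifold put $$R^c(X,Y)T=R(X,Y)T-c(\la Y,T\ra X-\la X,T\ra Y).$$ The \emph{$c$-nullity} is the common kernel of the operators $R^c(X,Y)$. In this setting we define $j$ from $B=\sum_{i,k}R^c(e_i,e_k)^*R^c(e_i,e_k)$, with $\{e_i\}$ an orthonormal basis.

\begin{theor}\label{intr}
Theorems \ref{global} and \ref{ae} hold for the $c$-nullity of a complete connected Riemannian manifold, if ``totally geodesic'' is read as ``of constant curvature $c$'' and ``cylinder'' as ``having a non-zero parallel sub-bundle of $\nul$''. For $c=-1$ and constant index, {\rm (a)} fails if and only if the universal cover is a normal cylinder.
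\end{theor}

In particular, horizontal curves for the $0$-nullity join any two points of a complete simply connected manifold without Euclidean factor, if it is analytic or has constant index of nullity.

The last statement was known for irreducible homogeneous spaces, by Di Scala, Olmos and Vittone \cite{dov}. Gorodski and Guimar\~aes \cite[Thm. 1.6]{gg} reproved it, and showed that for $c>0$ and constant index $\hor$ is bracket generating of step two. We use their argument on each component of $U$ when $c=1$. Canevari, Freitas, Guimar\~aes, Manfio and dos Santos \cite{cfgms} treated totally geodesic distributions in $\nul$ with integrable orthogonal complement, and found in that case the bound on $A_\xi$ that appears in Theorem \ref{hyp}. When $\vv$ is flat, $\exp(\vv)$ is a generalized cylinder in the sense of \cite{dft}, but $\vv$ need not be flat (Remark \ref{nonflat}). The idea of letting a holonomy group act on the leaves comes from \cite{vit}. Here we extend this holonomy across $Z$, and for Theorem \ref{ae} we show that the mean curvature of $\hor$ is integrable near $Z$.

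\section{Basic definitions and general properties}

\subsection{The nullity distribution}
From now on $M$ is complete and connected, and $\nul=\ker B$ is either the nullity of a submanifold or the $c$-nullity. In both cases:
\begin{itemize}
\item on $U$ the distribution $\nul$ is smooth and autoparallel, with complete leaves \cite{ferus,maltz};
\item $R^c(X,Y)T=0$, and hence $R^c(T,X)=0$, for $T\in\nul$ (for a submanifold, by the Gauss equation).
\end{itemize}
Except for the statements about the ambient space, the proofs use only these two facts. So Theorem \ref{intr} is proved along with the others.

We write $X=X^v+X^h$ according to $TU=\nul\oplus\hor$. The splitting tensor is $C_TX=-(\nabla_XT)^h$, for $T\in\nul$ and $X\in\hor$. For $c=0$, a \emph{cylinder} is an open set with a non-zero parallel sub-bundle of $\nul$. For a Euclidean submanifold such a sub-bundle is constant in the ambient space, so this is the usual notion.

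A piecewise smooth curve that is horizontal except at finitely many times becomes $C^\infty$ and horizontal after a reparametrization that is flat at those times. Similarly, being joined by a horizontal curve is an equivalence relation. Its equivalence classes will simply be called \emph{classes}.

\begin{lemma}\label{obstr}
A locally Lipschitz function $h$ with $\nabla h\in\nul$ almost everywhere is constant along horizontal curves. If the universal cover of a connected open set $W\subset M$ carries a non-constant such function, then some pair of points of $W$ is not joined by a horizontal curve in $W$.
\end{lemma}
\begin{proof}
Let $\gamma$ be horizontal, $q=\gamma(t_0)$ and $X=\gamma'(t_0)$, and regard $X$ as a constant field in a chart. Limits of vectors of $\nul$ lie in $\nul$, and $X\perp\nul_q$. So for every $\varepsilon>0$ we have $|dh(X)|\leq\varepsilon$ almost everywhere near $q$. By Fubini and continuity, $|h(q+sX)-h(q)|\leq\varepsilon|s|$ for small $s$. Hence $(h\circ\gamma)'(t_0)=0$.

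If all pairs of points of $W$ were joined, every point of the cover would be joined to a fixed countable fiber. Then $h$ would take only countably many values, which is impossible.
\end{proof}

\subsection{Tame curves}
A piecewise $C^\infty$ curve $\sigma:[0,1]\to M$ is \emph{tame} if its interior break points lie in $U$ and $j\circ\sigma$ has no zero of infinite order on any smooth piece. A tame curve meets $Z$ finitely many times, and every piecewise smooth curve in $U$ is tame.

\begin{lemma}\label{tame}
\begin{enumerate}
\item Along each smooth piece of a tame curve, $\nul|_U$ extends to a smooth bundle of rank $l$ contained in $\nul$.
\item Suppose that $j$ does not vanish to infinite order at $z$. Then $z$ has a neighborhood in which $Z$ has measure zero, and in which any two points $x,y$ are joined by a tame curve of length at most $Kd(x,y)$, for a constant $K$.
\end{enumerate}
\end{lemma}
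\begin{proof}
(1) The smooth tensor $\Lambda^mB$ vanishes on $Z$. On $U$ it equals $j$ times the orthogonal projection onto the line $\Lambda^m\hor$. So along $\sigma$ its entries vanish at least to the order of $j\circ\sigma$, and $\Lambda^mB/j$ extends smoothly. The Pl\"ucker map is a closed embedding, so $\hor$ and $\nul$ extend smoothly. The limits of $\nul$ lie in $\ker B$ by continuity.

(2) Let $r$ be the order of $j$ at $z$. In a chart there are a ball around $z$ and an open cone $\Gamma$ such that $\partial_w^rj$ has no zero in the ball for $w\in\Gamma$. Segments in the ball with direction in $\pm\Gamma$ are tame, so $Z$ is null there by Fubini. For $x\neq y$ near $z$ and a suitable constant $K'$, the points $u$ with $u-x\in\Gamma$, $u-y\in\Gamma$ and $|u-x|<K'|x-y|$ form a non-empty open set. Choose $u\in U$ in this set and take the broken line $xuy$.
\end{proof}

Thus, if $M$ is of finite type, $Z$ is null and any two points are joined by a tame curve. We also get the following \emph{extension principle}: a smooth vector valued map on $U$ that extends continuously along tame curves, and whose differential is bounded near $z$, has a Lipschitz extension near $z$.

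\subsection{The bundle of leaves}
Let $o$ be the unit section of a trivial line bundle. On $\widehat T=TM\oplus\rr o$ put
$$\hn_XY=\nabla_XY-c\la X,Y\ra o,\qquad \hn_Xo=X,\qquad \la o,o\ra=c,\qquad o\perp TM.$$
The curvature of $\hn$ is $R^c$ on $TM$ and zero on $o$. If $c\neq0$, the connection is metric. If $c=0$, it preserves the coefficient of $o$ and restricts to $\nabla$ on $TM$. For a submanifold of the sphere or the hyperbolic space, $o$ is the position vector.

Over $U$ we have $\widehat T=E\oplus\hor$, where $E=\nul\oplus\rr o$. For a section $e=T+ao$ of $E$ we split
$$\hn_Xe=\nabla^E_Xe+\Theta_eX^h,\qquad \Theta_e=aI-C_T\in\operatorname{End}(\hor).$$
In particular $\nabla^E_Xo=X^v$. The curvature $R^E(X,Y)$ of $\nabla^E$ vanishes if $X\in\nul$. For $X,Y\in\hor$ and $T\in\nul$, the Gauss equation of $E\subset\widehat T$ gives
\begin{equation}\label{gauss}
\la R^E(X,Y)e,T\ra=\la\Theta_TX,\Theta_eY\ra-\la\Theta_TY,\Theta_eX\ra.
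\end{equation}
This determines $R^E(X,Y)$, which is skew-symmetric if $c\neq0$ and has values in $\nul$ if $c=0$. Taking $e=o$,
\begin{equation}\label{bracket}
\la R^E(X,Y)o,T\ra=\la X,C_TY\ra-\la C_TX,Y\ra=-\la[X,Y],T\ra.
\end{equation}

Let $\cs$ and $\sn$ be the solutions of $y''+cy=0$ with initial data $(1,0)$ and $(0,1)$. The next lemma is a form of the explicit solution of the Riccati equation for $C$ (cf. \cite{cfgms,gg}).

\begin{lemma}\label{leaf}
Let $p\in U$, let $w\in\nul_p$ be a unit vector and put $\gamma(s)=\exp_p(sw)$. Identify the fibers along $\gamma$ by $\hn$-parallel transport, which preserves $E$ and $\hor$. Then $o_{\gamma(s)}=\cs(s)o+\sn(s)w$, the operator $J_w(s)=\cs(s)I-\sn(s)C_w$ is invertible, and
\begin{equation}\label{jac}
\Theta_e^{\gamma(s)}J_w(s)=\Theta_e^p\qquad(e\in E_p).
\end{equation}
If $m\geq1$ and $C_w$ is symmetric, then $c\leq0$ and $\|C_w\|\leq\sqrt{-c}$.
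\end{lemma}
\begin{proof}
The formula for $o$ follows from $\hn_so=\gamma'$ and $\hn_s\gamma'=-co$. Consider any map $F(t,s)=\exp_{\sigma(t)}(sv(t))$, with $\sigma$ in $U$ and $v(t)\in\nul$, and a section $e$ of $E$ along $F$ that is parallel in $s$. The curvature of $\hn$ vanishes on $\partial_sF$, so $\hn_te$ is parallel in $s$. Hence
\begin{equation}\label{var}
\nabla^E_te\quad\text{and}\quad\Theta_e(\partial_tF)^h\quad\text{are parallel in }s.
\end{equation}
Take $v(0)=w$ and $\sigma'(0)=X\in\hor_p$. Choosing $e$ equal to $o$ at $(0,s)$, we get $(\partial_tF)^h(0,s)=J_w(s)X$. For general $e$, \eqref{var} now gives \eqref{jac}. For $e=o_p$ the right side of \eqref{jac} is $I$, so $J_w(s)$ is invertible. Therefore a real eigenvalue $\lambda$ of $C_w$ satisfies $\cs(s)\neq\lambda\sn(s)$ for all $s$, which proves the last assertion.
\end{proof}

For $v\in\nul_p$ put $\hat v=\cs(|v|)o+\sn(|v|)v/|v|$. If $c\leq0$, the map $v\mapsto\hat v$ is a diffeomorphism onto a space form $\Lambda_p\subset E_p$ with $T_o\Lambda_p=\nul_p$. This is an affine hyperplane if $c=0$ and a sheet of a hyperboloid if $c=-1$. If $c=1$ we use only small $v$, which parametrize a neighborhood of $o$ in the unit sphere.

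By Lemma \ref{tame}, $E$ and $\nabla^E$ extend smoothly along the pieces of a tame curve $\sigma$. Let $\tau_\sigma$ be the parallel transport. For $c\leq0$ it maps $\Lambda_{\sigma(0)}$ isometrically onto $\Lambda_{\sigma(1)}$.

\begin{lemma}\label{lift}
If $\hat v(t)$ is parallel along a tame curve $\sigma$, then $\gamma(t)=\exp_{\sigma(t)}v(t)$ is, after reparametrization, a $C^\infty$ horizontal curve. It lies on the leaf of $\sigma(t)$ whenever $\sigma(t)\in U$.
\end{lemma}
\begin{proof}
The curve $\gamma$ is piecewise smooth. Where $\sigma(t)\in U$, apply \eqref{var} with $e(t,0)=\hat v(t)$. Then $e(t,1)=o$, so $(\gamma')^v=\nabla^E_to=0$. Only finitely many times are left.
\end{proof}

\subsection{Holonomy}\label{hol}
Here $c\leq0$, and $W$ is either a component of $U$ or, when $M$ is of finite type, $M$ itself. Everything applies equally to coverings of $W$.

For $p\in W\cap U$, let $\g_p$ be the Lie algebra generated by the operators $\tau_\sigma^{-1}R^E(X,Y)\tau_\sigma$, where $\sigma$ runs over the tame curves in $W$ from $p$ to points of $U$. Transport along tame curves conjugates these algebras into each other. Let $G_p$ be the corresponding connected group of isometries of $\Lambda_p$.

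By the Ambrose--Singer theorem \cite{kn}, $G_p$ is generated by the conjugates, under the $\tau_\sigma$, of the restricted holonomy groups of $\nabla^E$ on the components of $W\cap U$. So every element of $G_p$ is the transport along a tame loop. By Lemma \ref{lift},
\begin{equation}\label{orbit}
\hat v\in G_p\cdot o\ \Longrightarrow\ \text{a $C^\infty$ horizontal curve in $W$ joins $p$ to $\exp_pv$.}
\end{equation}

\begin{lemma}\label{trans}
\begin{enumerate}
\item If $G_p$ is transitive on $\Lambda_p$, then any two points of $W$ are joined by a $C^\infty$ horizontal curve in $W$.
\item If $T\in\nul_p$ is perpendicular to $\g_po$, then $C_T$ is symmetric and $\|C_T\|\leq\sqrt{-c}\,|T|$.
\item Let $c=0$. The spaces $\dd_p=\{T\in\nul_p:T\perp\g_po\}$ are invariant under transport along tame curves and form a $\nabla$-parallel bundle over $W\cap U$. The orbits of $G_p$ are the affine subspaces of $\Lambda_p$ with direction $\nul_p\cap\dd_p^\bot$.
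\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $x\in W$, transport $o$ along a tame curve from $x$ to $p$. Lemma \ref{lift} joins $x$ to some $\exp_pv$, and \eqref{orbit} applies.

(2) This follows from \eqref{bracket} and Lemma \ref{leaf}.

(3) Let $T\in\dd_p$ and let $\sigma$ be a tame curve from $p$ to $q\in U$. Write $\tau_\sigma o=\hat v$, and prolong $\sigma$ by the geodesic from $q$ to $q'=\exp_qv$. Transport along the prolonged curve takes $o$ to $o$, and therefore takes $T$ into $\dd_{q'}$. There its splitting tensor vanishes, by (2). By \eqref{jac}, $C_{\tau_\sigma T}=0$ at $q$ as well. So by \eqref{gauss}, $\tau_\sigma T$ is perpendicular to the image of every curvature operator at $q$.

This shows that $\dd_p=\{T\in\nul_p:T\perp\g_pE_p\}$, a description that is invariant under transport. Since $C$ vanishes on $\dd$, the bundle $\dd$ is $\nabla$-parallel. Finally, transport along the leaf shows that $\g_p\hat v=\nul_p\cap\dd_p^\bot$ for every $v\in\nul_p$, which gives the orbits.
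\end{proof}

\subsection{Groups of hyperbolic isometries}\label{groups}
We will use two known facts.
\begin{itemize}
\item A connected Lie group of isometries of $\hip^l$ has a fixed point, or has a unique totally geodesic orbit, or preserves each horosphere centered at some point at infinity \cite{do}.
\item A connected Lie group of Euclidean isometries has an orbit that is an affine subspace \cite{ds}.
\end{itemize}
Applying the second fact to a horosphere, we see that a connected group of isometries of $\hip^l$ has an orbit that is either totally geodesic or an affine subspace of a horosphere. In both cases the normal exponential map of this orbit is a diffeomorphism onto $\hip^l$.

\section{The Structure Theorem}

\begin{thm}\label{structure}
Let $\Omega$ be a component of $U$, and assume $m\geq1$ if $c=1$. Then exactly one of the following holds.
\begin{enumerate}
\item Any two points of $\Omega$ are joined by a $C^\infty$ horizontal curve in $\Omega$.
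\item The universal cover $W$ of $\Omega$ is a normal cylinder over some $S$.
\end{enumerate}
If $c=1$, then {\rm (1)} holds. If $c=0$, then {\rm (2)} holds if and only if $\Omega$ is a cylinder. If $c=-1$ and {\rm (2)} holds, the shape operators of $S$ in $W$ satisfy $\|A_\xi\|\leq|\xi|$.
\end{thm}
\begin{proof}
On a normal cylinder, the squared length of the inverse of the normal exponential map is a non-constant function with gradient in $\nul$. So (2) excludes (1), by Lemma \ref{obstr}.

If $c=1$, no $C_T$ with $T\neq0$ is symmetric. By \eqref{bracket}, $\hor+[\hor,\hor]=T\Omega$, and (1) follows from the Chow--Rashevskii theorem.

Let $c\leq0$. We apply Section \ref{hol} to $W$, where $G_p$ is the full holonomy group of $\nabla^E$. If it is transitive, then (1) holds. Suppose that it is not. By Lemma \ref{trans}(3) or Section \ref{groups}, it has an orbit $\oo_p\neq\Lambda_p$ whose normal exponential map is a diffeomorphism onto $\Lambda_p$. This orbit extends to a parallel family $\oo_q\subset\Lambda_q$, $q\in W$. Put
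$$S=\{q\in W:o\in\oo_q\}.$$
Since $\nabla^E_Xo=X^v$, the section $o$ is transversal to this family. Hence $S$ is a closed submanifold, and $\nu_qS\subset\nul_q$ is the normal space of $\oo_q$ at $o$.

Fix $q\in W$ and $v\in\nul_q$. By Lemma \ref{leaf}, the geodesic $\exp_q(sv)$ meets $S$ perpendicularly at $s=1$ if and only if the geodesic $\widehat{sv}$ of $\Lambda_q$ meets $\oo_q$ perpendicularly at $s=1$. There is exactly one such $v$, and it depends smoothly on $q$. Every geodesic normal to $S$ lies in a leaf, so $\exp:\nu S\to W$ is a diffeomorphism. This is (2).

In case (2), let $\xi$ be a unit normal vector of $S$. The Jacobi field along $\exp(s\xi)$ with initial data $X\in TS$ and $-A_\xi X$ is the parallel transport of $(\cs(s)I-\sn(s)A_\xi)X$. There are no focal points, so $\|A_\xi\|\leq\sqrt{-c}$.

Finally let $c=0$. If (1) fails, then $\dd\neq0$ by Lemma \ref{trans} applied to $\Omega$, so $\Omega$ is a cylinder. Conversely, a parallel sub-bundle of $\nul$ is flat. On $W$ it is therefore spanned by gradients, and (1) fails by Lemma \ref{obstr}.
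\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Let $(S,\vv)$ be as in the statement. In the Lorentzian model, $\exp(rw)=\cosh(r)x+\sinh(r)w$ for a unit vector $w\in\vv_x$. Since $\vv$ is parallel, the differential of this map sends the $\nabla^\bot$-horizontal lift of $X\in T_xS$ to $(\cosh(r)I-\sinh(r)A_w)X$. This vector has length at least $e^{-r}|X|$ and is perpendicular to the fiber $\exp(\vv_x)$. So $\exp$ is an immersion, and the induced metric is at least $e^{-2r}g_S$ plus the hyperbolic metric of the fibers. On a bounded set $r$ is bounded, and so is the projection to $S$. Thus the metric is complete.

Along $\exp(\vv_x)$ the normal space is constant: it is the orthogonal complement of $\vv_x$ in the normal space of $S$. So the fibers are tangent to the nullity. The function $r^2$ has gradient tangent to the fibers, and (a) fails by Lemma \ref{obstr}.

For the converse, apply Theorem \ref{structure} with $\Omega=M$. The submanifold $S$ is closed in $W$, hence complete, and it is connected because $\nu S\cong W$. Let $\vv$ be its normal bundle in $W$. Since $\vv\subset\nul$, the derivatives of a section of $\vv$ in $W$ and in $\hip^N$ agree. So $\vv$ is parallel in the normal bundle of $S$ in $\hip^N$, with the same shape operators. The geodesics in the leaves are geodesics of $\hip^N$, so the immersion of $W\cong\vv$ is $\exp$.
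\end{proof}

\begin{rem}\label{nonflat}
Let $S$ be a complete submanifold of a horosphere, with Euclidean principal curvatures in $[-1,1]$, and let $\vv$ be its normal bundle in the horosphere. Then $\exp(\vv)$ is a complete hypersurface. Its unit normal along the fiber over $x$ is the normal of the horosphere at $x$, so its nullity leaves are exactly the fibers. The horizontal curves are the curves $\exp\xi(t)$ with $\xi$ parallel. Thus the classes are the holonomy tubes of $S$. If $\vv$ is not flat, they have different dimensions and do not form a foliation.
\end{rem}

\section{The Global Theorem}

\begin{proof}[Proof of Theorem \ref{global}]
By Lemma \ref{obstr}, (b) excludes (a). If $m=0$, or if $c=0$ and $M$ is a cylinder, then (b) holds. We assume $m\geq1$ and consider the three values of $c$.

\smallskip
\emph{The case $c=1$.} By Theorem \ref{structure}, any two points of a component of $U$ are joined. Let $\sigma$ be a tame curve between two given points of $M$, and let $\sigma(t_0)\in Z$. Apply Lemma \ref{lift} near $t_0$, with $v(t_0)=0$. This joins $\sigma(t_0)$ to the components of $U$ that contain $\sigma(t)$ just before and just after $t_0$. There are finitely many such $t_0$, so (a) holds.

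\smallskip
\emph{The case $c=0$.} Apply Section \ref{hol} with $W=M$. If (a) fails, then $\dd\neq0$. The orthogonal projection onto $\dd$ is parallel on $U$ and continuous along tame curves. By the extension principle it extends to a locally Lipschitz tensor on $M$, whose covariant derivative vanishes almost everywhere. Such a tensor is smooth and parallel. Its image lies in $\nul$ by continuity, so $M$ is a cylinder.

\smallskip
\emph{The case $c=-1$.} We may assume that $M$ is simply connected. Apply Section \ref{hol} with $W=M$ and suppose that (a) fails. Then $G_p$ is not transitive, and in particular $l\geq1$. The spaces
$$P_q=\{e\in E_q:\g_qe=0\},\qquad q\in U,$$
are invariant under transport along tame curves.

Assume first that $P=0$. Then $G_q$ fixes no timelike or null vector. By Section \ref{groups} it has a unique totally geodesic orbit $\oo_q\neq\Lambda_q$. By uniqueness, these orbits correspond to each other under transport. Let $\rho(q)$ be the distance from $o$ to $\oo_q$ in $\Lambda_q$. In a parallel frame along a tame curve $\sigma$, the orbit is fixed and $o$ moves with velocity $(\sigma')^v$. So $\rho$ changes by at most the length of $\sigma$, and by Lemma \ref{tame} it extends to a locally Lipschitz function on $M$. For the same reason, the differential of the smooth function $\rho^2|_U$ vanishes on $\hor$. Since $\rho$ is not constant on a leaf, $\rho^2$ satisfies (b).

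Assume now that $P\neq0$. It is a flat parallel sub-bundle of $E$ over $U$, and we will show that it has no monodromy around $Z$. Let $e=T+ao\in P_q$ and $L\in\g_q$. Then
$$\la Lo,T\ra=\la Lo,e\ra=-\la o,Le\ra=0.$$
So $\|\Theta_e\|\leq|a|+|T|$, by Lemma \ref{trans}(2). Give $\widehat T$ the positive definite metric $|Y+ao|^2=|Y|^2+a^2$, and let $\Pi$ be the orthogonal projection onto $P$. A local $\nabla^E$-parallel section $e$ of $P$ satisfies $|\hn_Xe|\leq2|e||X|$. Hence $d\Pi$ is bounded near every point of $M$, in a local trivialization of $\widehat T$. As $\Pi$ is continuous along tame curves, $P$ extends to a locally Lipschitz sub-bundle over $M$.

The connection $\Pi\hn$ on $P$ agrees with $\nabla^E$ over $U$, because $\hor\perp P$. In a Lipschitz frame, the entries of its connection matrix $\omega$ are sums of terms $u_1\,du_2$ with $u_1,u_2$ Lipschitz. So the distribution $d\omega+\omega\wedge\omega$ is a bounded measurable form. It vanishes on $U$, and $Z$ is null, so it is zero.

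It follows that $dg+\omega g=0$ has an invertible Lipschitz solution on any small coordinate ball (cf. \cite{mardare}). Indeed, the mollified forms $\omega_\varepsilon$ have curvatures that are uniformly bounded and tend to zero almost everywhere. Let $g_\varepsilon$ solve the mollified equation along the rays from the center, with initial value $I$. Then $dg_\varepsilon+\omega_\varepsilon g_\varepsilon$ is bounded by a constant times the integral of the norm of the curvature along the ray. So the $g_\varepsilon$ and their inverses are uniformly Lipschitz, and a subsequence converges to a solution.

Two solutions differ by a constant matrix, and $M$ is simply connected. Hence $P$ has a non-zero, locally Lipschitz, parallel section $e=T+ao$ over $M$. On $U$ the function $h=\la e,o\ra$ has gradient $T\in\nul$. It is not constant, since $h(\exp_qv)=\la e_q,\hat v\ra$ for $v\in\nul_q$. So (b) holds.
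\end{proof}

\section{The Almost Everywhere Theorem}
In this section the index of nullity is constant almost everywhere. Since $U$ is open, this means that $Z$ is null. For a smooth vector field $Y$ on $M$, the fields $Y^v$ and $Y^h$ are defined on $U$, and
\begin{equation}\label{div}
\dv Y^v=\tr_{\nul}\nabla Y-\la\eta,Y\ra,
\end{equation}
where $\eta\in\nul$ is defined by $\la\eta,T\ra=\tr C_T$. The splitting tensor may blow up at $Z$, but the completeness of the leaves controls its trace.

\begin{lemma}\label{L1}
The function $|\eta|$ is integrable on every compact subset of $M$.
\end{lemma}
\begin{proof}
We may assume $l\geq1$. Let $\nul^1$ be the unit sphere bundle of $\nul$ over $U$, with its natural measure $\lambda$. The geodesic flow $\phi_s$ preserves $\nul^1$, and its generator has divergence $-\tr C_w$ at $w$. By \eqref{jac}, $-C_{\phi_sw}=J_w'(s)J_w(s)^{-1}$. So the Jacobian of $\phi_s$ at $w$ is $\det J_w(s)$.

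The functions $s\mapsto\det J_w(s)$ are positive and lie in the fixed finite dimensional space spanned by the $\cs^i\sn^{m-i}$. Hence there is a constant $K$, depending only on $m$ and $c$, such that
$$|\tr C_w|=|(\det J_w)'(0)|\leq K\int_{-1}^1\det J_w(s)\,ds.$$
Let $N_0\subset\nul^1$ consist of the vectors based in a given compact set, and $N_1$ of those based within distance $1$ of it. Then
$$\int_{N_0}|\tr C_w|\,d\lambda\leq K\int_{-1}^1\lambda(\phi_sN_0)\,ds\leq2K\lambda(N_1)<\infty.$$
The average of $|\tr C_w|$ over a fiber is a fixed positive multiple of $|\eta|$.
\end{proof}

\begin{lemma}\label{vert}
Let $V$ be a bounded smooth section of $\nul|_U$, with integrable divergence, that vanishes outside a compact subset of $M$. If a measurable set $A\subset U$ is invariant under the flow of $V$, then $\int_A\dv V=0$.
\end{lemma}
\begin{proof}
The flow $\psi_s$ is complete because the leaves are. We may intersect $A$ with the support of $V$, so that it has finite volume. Then
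$$0=\vol(\psi_1A)-\vol(A)=\int_0^1\int_{\psi_sA}\dv V\,ds=\int_A\dv V.\qedhere$$
\end{proof}

By \eqref{div} and Lemma \ref{L1}, this applies to $V=Y^v$ for every compactly supported $Y$, and to every measurable union of leaves. Applying it to $(\varphi Y)^v$ and $A=U$, we get $\int_U\dv(\varphi Y^h)=0$ for all $\varphi\in C^\infty(M)$. So the divergence of $Y^h$ on $M$, in the sense of distributions, is the integrable function $\dv Y^h$. It has no part concentrated on $Z$.

Every class is universally measurable. Indeed, $(q,X)\mapsto\operatorname{dist}(X,\hor_q)$ is upper semicontinuous on $TM$. So the horizontal curves from a given point form a $G_\delta$ subset of $C^1([0,1],M)$, and their endpoints form a Souslin set.

\begin{lemma}\label{key}
If $A$ is a class or the complement of a class, then $\int_A\dv Y^h=0$ for every smooth vector field $Y$ with compact support.
\end{lemma}
\begin{proof}
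By a partition of unity, we may assume that $Y$ is supported in a coordinate ball $O$, where the volume element is $\theta\,dx$. Put $b=\theta Y^h$ and $f=\theta\dv Y^h$ on $U$, and extend both by zero. Then $b$ is bounded, $f$ is integrable, and $\sum_i\partial_ib^i=f$ in the sense of distributions. Following the interpolation of \cite{dm}, put $u=2\sqrt{1+f^2}$ and
$$\mu_t=(u-tf)\,dx|_O,\qquad v_t=\frac{b}{u-tf},\qquad 0\leq t\leq1.$$
The $\mu_t$ are positive measures with the same finite mass, $v_t$ is uniformly bounded, and $\partial_t\mu_t+\dv(v_t\mu_t)=0$.

For such a weakly continuous solution of the continuity equation, the superposition principle \cite[Thm. 8.2.1]{ags} gives a finite measure $\mathbb P$ on curves with two properties. It is concentrated on absolutely continuous solutions of $\gamma'=v_t(\gamma)$, and its image under $\gamma\mapsto\gamma(t)$ is $\mu_t$ for each $t$.

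Since $\mu_t(Z)=0$, for $\mathbb P$-almost every $\gamma$ the closed set $I=\gamma^{-1}(Z)$ is null. Such a curve is Lipschitz and stays in $O$. Outside $I$ it is smooth and tangent to $\hor$. Choose an integrable continuous function $\beta:[0,1]\to[1,\infty]$ that is infinite exactly on $I$. (Add to $1$ a series of bump functions equal to $1$ on $I$, with supports shrinking to $I$ and of summable measure.) The inverse $\psi$ of $t\mapsto\int_0^t\beta$ is of class $C^1$, with $\psi'=1/(\beta\circ\psi)$. So $\gamma\circ\psi$ is a $C^1$ curve whose velocity vanishes on $Z$. It is horizontal.

Thus $\gamma(0)\in A$ if and only if $\gamma(1)\in A$, for almost every $\gamma$. Hence $0=\mu_0(A)-\mu_1(A)=\int_Af\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ae}]
(i) By Theorem \ref{structure}, each component of $U$ lies in a single class. Let $A$ be a class that meets $U$. Then $A\cap U$ is a union of components, and hence of leaves. Lemmas \ref{vert} and \ref{key} give
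$$\int_A\dv Y=\int_A\dv Y^v+\int_A\dv Y^h=0$$
for all compactly supported $Y$. So the characteristic function of $A$ is constant almost everywhere, and $U\subset A$. If $j$ has a zero of finite order at $z$, then a tame curve starts at $z$, by Lemma \ref{tame}. Lemma \ref{lift}, with $v(0)=0$, joins $z$ to $U$.

(ii) Let $\Omega$ be a component that is not a cylinder. It lies in a single class, whose complement we call $A$. On each component of $U$ let $\dd$ be the parallel bundle of Lemma \ref{trans}(3), and let $Y^{\dd^\bot}$ be the component of $Y$ in $\dd^\bot\supset\hor$. The divergence of this field is $\tr_{\dd^\bot}\nabla Y$, which is bounded. The field $V=Y^{\dd^\bot}-Y^h$ is tangent to $\nul\cap\dd^\bot$. So its flow preserves the classes, by \eqref{orbit} and Lemma \ref{trans}(3). Lemmas \ref{vert} and \ref{key} now give
\begin{equation}\label{stat}
\int_A\tr_{\dd^\bot}\nabla Y=0
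\end{equation}
for all compactly supported $Y$. We finish with the usual barrier argument for stationary varifolds.

Suppose that $A$ has positive measure, and let $F$ be the support of the volume measure restricted to $A$. Then $F$ is closed and disjoint from $\Omega$. Take $y\in\Omega$, a point $q\in F$ nearest to $y$, and a minimizing geodesic from $q$ to $y$. Let $r$ be the distance from an interior point of this geodesic. Then $r$ is smooth near $q$, and $r|_F$ attains its minimum $r_0$ only at $q$.

There is a $\delta>0$ such that $|(\nabla r)^h|\geq\delta$ on $A\cap U$ near $q$. Otherwise there would be points $q_i\in A\cap U$ tending to $q$ and vectors $w_i\in\nul_{q_i}$ tending to $-\nabla r(q)$. The points $\exp_{q_i}(d(q,y)w_i)$ would tend to $y$. So for large $i$ the leaf of $q_i$ would lie in $\Omega$, which contradicts $q_i\in A$.

Put $\varphi(r)=\exp(-1/(r_0+\varepsilon-r))$ for $r<r_0+\varepsilon$, and $\varphi(r)=0$ otherwise. For small $\varepsilon$ the set $F\cap\{r\leq r_0+\varepsilon\}$ lies in any prescribed neighborhood of $q$. Let $Y$ be $\varphi(r)\nabla r$ times a fixed cut-off function that equals $1$ near $q$. Almost everywhere on $A$ we have
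$$\tr_{\dd^\bot}\nabla Y\leq\varphi(r)\,(K-\delta^2/\varepsilon^2),$$
where $K$ depends only on the Hessian of $r$ near $q$. Since $q\in F$, the function $\varphi(r)$ is positive on a subset of $A$ of positive measure. For small $\varepsilon$ this contradicts \eqref{stat}.
\end{proof}

\begin{rem}\label{sharp}
Let $K\subset[0,1]$ be a Cantor set, and let $\varphi\geq0$ be a smooth function on $\rr$ that vanishes exactly on $K$, to infinite order. Choose $f,g$ with $f'=\varphi\cos t$ and $g'=\varphi\sin t$. The graph $M\subset\rr^4$ of
$$(x,y,t)\mapsto xf(t)+yg(t)$$
is a complete hypersurface, and its nullity is the kernel of the Hessian of this function. For $t\in K$ this is the whole tangent space. For $t\notin K$ it is spanned by $(-\sin t,\cos t,0)$. So $U=\{t\notin K\}$ is dense, and no open subset of $M$ is a cylinder.

Suppose that $K$ has positive measure, however small. The measure of $K\cap(-\infty,t]$ defines a Lipschitz function on $M$ with gradient in $\nul$. By Lemma \ref{obstr}, no horizontal curve joins $\{t<0\}$ to $\{t>1\}$. So Theorem \ref{ae} fails if $Z$ is merely nowhere dense, and the finite type hypothesis cannot simply be dropped from Theorem \ref{global}.

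Suppose instead that $K$ is null and has Hausdorff dimension greater than $1/2$. By Theorem \ref{ae}, a horizontal curve joins these two regions. Along any such curve, every point of $K$ is a critical value of the coordinate $t$. The critical values of a $C^2$ function of one variable have $\frac12$-dimensional Hausdorff measure zero \cite[3.4.3]{federer}. So no such curve is of class $C^2$.
\end{rem}

\end{document}
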